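# Large deviations for critical space–time Hawkes processes with infinite initial mass and general Lévy scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Wang and Zhu proved a large deviation principle (LDP) for nearly critical space–time Hawkes processes started from a Poisson past whose profile has finite mass. They left infinite mass open. We prove the full LDP for every nonzero, uniformly locally finite profile, in both of their regimes and with no extra assumption on the kernel. This follows from a theorem for all offspring laws attracted to a space–time Lévy process with strictly increasing time component. We also determine exactly which measures of finite action can be approximated by smooth controls: those carried by the support of the hydrodynamic limit.

## 1. Introduction and results

### 1.1. Previous results

Gao, Wang and Zhu [1] found the hydrodynamic limit of nearly critical space–time Hawkes processes with a prescribed Poisson past. In [2] they proved a central limit theorem, moderate deviations and an LDP. They assume that the profile $\lambda_0$ is a bounded uniformly continuous density, and that the displacement $\Xi$ is centred with finite positive definite covariance $\Sigma$. The delay $D$ is in one of two regimes.

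- **(FM)** $D$ has finite mean.
- **(HT)** $D$ is independent of $\Xi$, and $\mathbb P(D>s)\sim c_Hs^{-\eta}$ with $0<\eta<1$.

Their LDPs [2, Theorems 3.4 and 8.6] require $0<\int\lambda_0<\infty$. This excludes the homogeneous past $\lambda_0\equiv1$. For infinite mass they obtain an upper bound, and a lower bound along smooth controls, only in (FM) and only for compactly supported kernels [2, Theorem 6.6]. The full LDP is then conditional on an approximation property [2, Definition 6.9, Corollary 6.10], which they leave open [2, Section 9]. To my knowledge these are the best results for this model.

For super-Brownian motion, related LDPs are due to Fleischmann, Gärtner and Kaj [3] and to Schied [4]. Xiang [5, 6] identified the rate function for finite and infinite initial measures. Those theorems concern the limiting superprocess with Brownian motion, and we do not use them.

### 1.2. The model

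Fix $d\ge1$ and $0<T<\infty$. Put $\mathbb H=[0,\infty)\times\mathbb R^d$ and $\Omega=[0,T)\times\mathbb R^d$. Functions on $\Omega$ are extended by zero. We work in macroscopic coordinates.

For each $\varepsilon$ we are given a probability law $p_\varepsilon$ on $(0,\infty)\times\mathbb R^d$ and positive numbers $\delta,n,a$ depending on $\varepsilon$. As $\varepsilon\to0$,
$$\delta\to0,\qquad n\to\infty,\qquad (1-a)/\delta\to\kappa\in\mathbb R .$$
No relation between $n$ and $\delta$ is imposed.

Let $\lambda_0$ be a measure on $\mathbb R^d$, and let $\pi=\mathbf 1_{t<0}\,dt\,\lambda_0(dx)$. The past $G_0$ is a Poisson measure with intensity $n\delta^{-2}\pi$. Each point $z$ of $G_{k-1}$ independently has children at the points $z+\zeta$, where $\zeta$ runs through a Poisson measure with intensity $ap_\varepsilon$. The children that lie in $\Omega$ form $G_k$. The event measure is
$$\mathcal N_\varepsilon=\frac{\delta^2}{n}\sum_{k\ge1}G_k .$$
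This is the cluster construction of the Hawkes process used in [1, 2].

Write $\hat\mu(q,\xi)=\int e^{-qs+i\xi\cdot y}\mu(ds,dy)$. We assume the following throughout.

**(H1)** There is a Lévy process $Z_r=(S_r,X_r)$ in $\mathbb H$ with $\mathbb P(S_1=0)=0$ and $\mathbb Ee^{-qS_r+i\xi\cdot X_r}=e^{-r\Psi(q,\xi)}$, such that
$$\delta^{-1}\big(1-\hat p_\varepsilon(q,\xi)\big)\to\Psi(q,\xi)\qquad(q\ge0,\ \xi\in\mathbb R^d).$$

**(H2)** $\sup_x\lambda_0(x+[0,1]^d)<\infty$.

Condition (H1) is the usual domain-of-attraction condition for coupled continuous-time random walks; compare [7].

Let $m\ge0$ be the drift of $S$, and let $\Pi$ be the Lévy measure of $Z$. Set
$$P_rf(z)=e^{-\kappa r}\mathbb Ef(z+Z_r),\qquad A=\int_0^\infty P_r\,dr,$$
and let $\mathcal L$ be the generator of $(P_r)$. With $\boldsymbol\delta_0$ the unit mass at the origin, define
$$b=m\boldsymbol\delta_0+dt\,\Pi((t,\infty)\times dy),\qquad \beta(f)=\iint f(t,x+y)\,\lambda_0(dx)\,b(dt,dy),\qquad\rho(f)=\beta(Af).$$
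Here $\beta$ is the source created by the past and $\rho$ is the hydrodynamic limit. Let $F$ be the support of $\rho$ in $\Omega$.

Let $\mathsf E$ be the space of positive Radon measures on $\Omega$ with the vague topology. Let $\mathcal D=C_c^\infty(\Omega)$; its elements need not vanish at $t=0$. Define
$$J(\nu)=\sup_{\phi\in\mathcal D}\Big\{-\nu\big(\mathcal L\phi+\tfrac12\phi^2\big)-\beta(\phi)\Big\},\qquad
I(\nu)=\begin{cases}J(\nu),&\nu(\Omega\setminus F)=0,\\ \infty,&\text{otherwise.}\end{cases}$$
We set $J(\nu)=\infty$ if some $\mathcal L\phi$ is not $\nu$-integrable.

We also use stronger topologies. Put $Q_x=[0,T)\times(x+[-\frac12,\frac12]^d)$ and
$$\|f\|=\int_{\mathbb R^d}\sup_{Q_x}|f|\,dx,\qquad[\nu]=\sup_x\nu(Q_x).$$
Let $W$ be the Banach space of continuous functions on $\mathbb H$ that vanish off $\Omega$ and have $\|f\|<\infty$. This is a Wiener amalgam space. For $w\in W$ strictly positive on $\Omega$, let $\mathsf E_w=\{\nu\in\mathsf E:\nu(w)<\infty\}$, with the topology of weak convergence of $w\nu$ on $\Omega$.

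Call $(\nu,v)$ a *controlled pair* if $\nu\in\mathsf E$, $[\nu]+[|v|\nu]<\infty$, and
$$\nu(h)=\beta(Ah)+\nu(v\,Ah)\qquad(h\in W).\tag{1}$$
This is the mild form of $-\mathcal L^*\nu=\beta+v\nu$. For bounded $v$ there is exactly one such $\nu$ (Lemma 7), which we denote by $\nu^v$.

### 1.3. Results

**Theorem 1.** *On $\mathsf E$ and on every $\mathsf E_w$, the functions $I$ and $J$ are good rate functions. For $O$ open and $C$ closed,*
$$\liminf\tfrac1n\log\mathbb P(\mathcal N_\varepsilon\in O)\ge-\inf_OI,\qquad\limsup\tfrac1n\log\mathbb P(\mathcal N_\varepsilon\in C)\le-\inf_CJ .$$
*In particular, if $F=\Omega$, the full LDP holds at speed $n$ with rate $J$. More generally, the full LDP holds with rate $I$ provided that*
$$\tfrac1n\log\mathbb E\,\mathcal N_\varepsilon(K)\to-\infty\quad\text{for every compact }K\subset\Omega\setminus F.\tag{H3}$$

Condition (H3) is empty when $F=\Omega$. Section 7 shows that it cannot be dropped in general.

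**Theorem 2.** *Let $\nu\in\mathsf E$. No growth condition is assumed.*

*(a) $J(\nu)<\infty$ if and only if $(\nu,v)$ is a controlled pair for some $v\in L^2(\nu)$. In that case $J(\nu)=\frac12\nu(v^2)$ and*
$$[\nu]\le C\big([\beta]+J(\nu)\big),\qquad\nu(\Omega)\le C\big(\beta(\Omega)+J(\nu)\big),\tag{2}$$
*with $C$ independent of $\nu$.*

*(b) Suppose $J(\nu)<\infty$. If $\nu$ is carried by $F$, there are $v_j\in C_c^\infty((0,T)\times\mathbb R^d)$ such that $\nu^{v_j}(h)\to\nu(h)$ for all $h\in W$ and $J(\nu^{v_j})\to J(\nu)$. Otherwise $\nu$ is not a vague limit of measures $\nu^v$ with $v$ bounded.*

In cases (a) and (b) below, $p_\varepsilon$ is the law of a fixed pair $(D,\Xi)$, rescaled by the usual norming constants for sums of $\lfloor1/\delta\rfloor$ copies.

**Corollary 3.** *Let $\lambda_0\ne0$ satisfy (H2). The full LDP holds with rate $J$ in each of the following cases.*

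*(a) $\Xi$ is centred with finite positive definite covariance. The delay has finite mean, or a regularly varying tail of index $-\eta\in(-1,0)$. The dependence between $D$ and $\Xi$ is arbitrary.*

*(b) $\Xi$ is attracted, without centring, to an isotropic stable law. The delay has finite mean, or is independent of $\Xi$ with a regularly varying tail as in (a).*

*(c) $p_\varepsilon$ is any family satisfying (H1), and $\lambda_0$ has full support.*

*In regimes (FM) and (HT), $J$ is the functional called $J_{\rm sp}$, respectively $J^{\rm loc}_\eta$, in [2]. The approximation property of [2, Definition 6.9] holds for every $\lambda_0\ne0$.*

This solves the open problem of [2]. The property fails for $\lambda_0=0$ by [2, Proposition 6.12], so the answer is complete. By (2), the finite-mass restriction in the rate functions of [2] is automatic when $\lambda_0$ is finite. Thus Corollary 3 contains both LDPs of [2], in stronger topologies.

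The same estimates give finite-dimensional Gaussian asymptotics.

**Proposition 4.** *For $f_1,\dots,f_k\in W$, let $Y_\varepsilon=\sqrt n\,\big(\mathcal N_\varepsilon(f_i)-\mathbb E\mathcal N_\varepsilon(f_i)\big)_{i\le k}$ and $\mathsf C_{ij}=\rho(Af_i\,Af_j)$. Then $Y_\varepsilon\Rightarrow N(0,\mathsf C)$. If $1\ll r_\varepsilon\ll\sqrt n$, then $Y_\varepsilon/r_\varepsilon$ satisfies the LDP at speed $r_\varepsilon^2$ with rate $\sup_\theta(\theta\cdot y-\frac12\theta^\top\mathsf C\theta)$.*

### 1.4. Method

Reducing the lower bound to smooth controls is the scheme of Kipnis, Olla and Varadhan [8], also followed in [2]. The weighted resolvent bounds come from [1, 2]. The link between the rate function and a Riccati equation is familiar from [3].

The approximation in [2] uses finite mass and derivative bounds for the Gaussian kernel. We use convex duality instead. Translation invariance and the map $s\mapsto s/(1+\theta s)$ turn an almost everywhere finite solution of the Riccati equation into a bounded supersolution. No density or smoothing is needed.

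Theorem 2(a) is a uniqueness statement of the type proved by Widder [9]; see [10, 11] for nonlocal heat equations. Our proof uses exchangeability, in the spirit of probabilistic proofs of the Choquet–Deny theorem.

## 2. Linear preliminaries

For $\zeta\in\mathbb H$, put $\tau_\zeta f(z)=f(z+\zeta)$, $z\in\mathbb H$. We use these elementary facts.

- $\|f\|_\infty\le\|f\|$, $\ \|fg\|\le\|f\|_\infty\|g\|$, and $\nu(|f|)\le[\nu]\|f\|$.
- $\mathcal D$ is dense in $W$, by cutting off and mollifying. Hence $\zeta\mapsto\tau_\zeta f$ is continuous in $W$.
- For $q\ge0$, the norms $\|e^{qt}f\|$ and $\|e^{qt}f\|_\infty$ are equivalent to $\|f\|$ and $\|f\|_\infty$ respectively. We call them the *$q$-norms*. In both, $\tau_{(s,y)}$ has operator norm at most $e^{-qs}$.

Put $\Phi(q)=\Psi(q,0)$. Since $\mathbb P(S_1=0)=0$, we have $\Phi(q)\to\infty$, and $S_r>0$ a.s. for every $r>0$. The $q$-norms of $P_r$ are at most $e^{-r(\kappa+\Phi(q))}$. So, for large $q$, those of $A$ are at most $(\kappa+\Phi(q))^{-1}$, which tends to $0$.

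For $\phi\in\mathcal D$, the Lévy–Khintchine formula gives
$$\mathcal L\phi-\int_{|\zeta|>1}\tau_\zeta\phi\,\Pi(d\zeta)\in C_c(\Omega).\tag{3}$$
Hence $\mathcal L\phi\in W$. From $P_r\phi-\phi=\int_0^rP_s\mathcal L\phi\,ds$ we get $A\mathcal L\phi=-\phi$. For $f\in W$,
$$r^{-1}(1-P_r)Af=r^{-1}A(1-P_r)f=r^{-1}\int_0^rP_sf\,ds\to f\quad\text{in }W\text{ as }r\downarrow0.\tag{4}$$

The microscopic counterparts are
$$K_\varepsilon f(z)=a\int(f\mathbf 1_\Omega)(z+\zeta)\,p_\varepsilon(d\zeta),\qquad A_\varepsilon=\delta\sum_{j\ge0}K_\varepsilon^j,\qquad\beta_\varepsilon(f)=\delta^{-1}\pi(K_\varepsilon f).$$
We evaluate $K_\varepsilon f$ at negative times only when integrating it against $\pi$ or $G_0$.

**Lemma 5.** *For large $q$, the $q$-norms of $A_\varepsilon$ have $\limsup$ at most $(\kappa+\Phi(q))^{-1}$. Also $[\beta]<\infty$ and $\limsup[\beta_\varepsilon]<\infty$. If $f_\varepsilon\to f$ in $W$, then $A_\varepsilon f_\varepsilon\to Af$ in $W$ and $\beta_\varepsilon(f_\varepsilon)\to\beta(f)$.*

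*Proof.* We have $A_\varepsilon=\int\tau_\zeta\,U_\varepsilon(d\zeta)$ and $A=\int\tau_\zeta\,U(d\zeta)$, where
$$U_\varepsilon=\delta\sum_ja^jp_\varepsilon^{*j},\qquad U=\int_0^\infty e^{-\kappa r}\,\mathrm{Law}(Z_r)\,dr .$$
By Fubini's theorem, $\beta_\varepsilon$ is given by the formula for $\beta$ with $b$ replaced by $b_\varepsilon=a\delta^{-1}dt\,p_\varepsilon((t,\infty)\times dy)$. For all large $q$, (H1) gives
$$\hat U_\varepsilon=\frac{\delta}{1-a\hat p_\varepsilon}\to\frac1{\kappa+\Psi}=\hat U,$$
$$\hat b_\varepsilon(q,\xi)=a\,\frac{\hat p_\varepsilon(0,\xi)-\hat p_\varepsilon(q,\xi)}{q\delta}\to\frac{\Psi(q,\xi)-\Psi(0,\xi)}q=\hat b(q,\xi).$$
The last equality is the Lévy–Khintchine formula. Taking $\xi=0$ and using (H2) gives the stated bounds.

By the continuity theorem, $e^{-qs}U_\varepsilon\to e^{-qs}U$ and $e^{-qs}b_\varepsilon\to e^{-qs}b$ weakly. The map $(s,y)\mapsto e^{qs}\tau_{(s,y)}f$ is bounded and continuous into $W$. Its integrals against these measures therefore converge in norm, by tightness and a finite partition of unity. Finally, $f\mapsto\int f(0,x)\lambda_0(dx)$ is bounded on $W$. This proves both limits for $f_\varepsilon=f$, and the uniform bounds give the general case. ∎

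**Lemma 6.** *(a) If a bounded Borel function $h$ vanishes on $F$, so does $Ah$.*

*(b) $F=\Omega$ if $\lambda_0$ has full support. The same holds if $\lambda_0\ne0$, $X$ is independent of $S$, and $X_r$ has full support for all $r>0$.*

*Proof.* (a) Let $0\le h\in C_c(\Omega\setminus F)$. Then $\rho(P_rh)=\int_r^\infty\beta(P_sh)\,ds\le\rho(h)=0$. The continuous function $P_rh$ therefore vanishes on $F$. Hence $\mathbb P(z+Z_r\in\Omega\setminus F)=0$ for $z\in F$.

(b) The null sets of $\rho$ do not depend on $\kappa$, so take $\kappa=0$. Then $\hat b(q,0)\hat U(q,0)=1/q$, so the time marginal of $b*U$ is Lebesgue measure. For a nonempty open box $O=O_1\times O_2\subset\Omega$,
$$\rho(O)=\int\mathbf 1_{O_1}(s)\,\lambda_0(O_2-y)\,(b*U)(ds,dy).$$
This is positive in the first case. In the second case the same formula gives $\rho(O_1\times\mathbb R^d)>0$. Moreover, $\mathbb P(z+Z_r\in O)>0$ whenever $r>0$ and $\mathbb P(z+Z_r\in O_1\times\mathbb R^d)>0$. Integrating against $\beta(dz)\,dr$ gives $\rho(O)>0$. ∎

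For a bounded Borel function $u$, regarded as a multiplication operator, define
$$R_u=\sum_{j\ge0}(Au)^jA .$$
The series converges in the supremum $q$-norm for large $q$. If $u$ is continuous, it also converges as an operator on $W$. The function $g=R_uh$ is the unique bounded solution of $g=A(h+ug)$, and
$$R_u=(1+R_uu)A.\tag{5}$$

**Lemma 7.** *$R_u$ is a bounded positive kernel, and $R_u(z,\cdot)$ is carried by $F$ for $z\in F$. The measure $\nu^u(h):=\beta(R_uh)$ is carried by $F$, and $(\nu^u,u)$ is a controlled pair. For every controlled pair $(\nu,v)$,*
$$\nu(h)-\nu^u(h)=\nu\big((v-u)R_uh\big)\qquad(h\in W).\tag{6}$$
*In particular, $\nu=\nu^u$ if $v=u$.*

*Proof.* Let $|u|\le M$. The resolvent identity gives $R_{-M}=\int_0^\infty e^{-Mr}P_r\,dr$ and $R_u=\sum_j(R_{-M}(u+M))^jR_{-M}$. Hence $0\le R_u\le R_M$. Since $R_M$ is an integral of translations against a finite measure, $[\nu^u]<\infty$.

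The support statements follow from Lemma 6(a) and the identity $\nu^u(h)=\rho(h+uR_uh)$. Applying $\beta$ to (5) gives (1) for $(\nu^u,u)$.

Equation (1) is an identity between Radon measures. It therefore extends to Borel functions dominated by an element of $W$. Applying it to $h+uR_uh$ gives (6). ∎

## 3. Proof of Theorem 2(a)

Suppose $(\nu,v)$ is a controlled pair with $v\in L^2(\nu)$. Taking $h=-\mathcal L\phi$ in (1) gives
$$-\nu(\mathcal L\phi)=\beta(\phi)+\nu(v\phi)\qquad(\phi\in\mathcal D).\tag{7}$$
Since $\mathcal D$ is dense in $L^2(\nu)$, (7) implies $J(\nu)=\frac12\nu(v^2)$.

Conversely, suppose $J(\nu)<\infty$. Optimizing over multiples of $\phi$ gives $|\nu(\mathcal L\phi)+\beta(\phi)|^2\le2J(\nu)\nu(\phi^2)$. The Riesz theorem gives $v\in L^2(\nu)$ satisfying (7), with $\nu(v^2)=2J(\nu)$. We must deduce (1) and (2).

Fix $0\le\phi\in\mathcal D$. For $\zeta\in\mathbb H$ put
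$$h(\zeta)=\nu(\tau_\zeta\phi),\qquad k(\zeta)=\nu(\tau_\zeta\mathcal L\phi).$$
The function $h$ is locally bounded. Applying (7) to $\tau_\zeta\phi\in\mathcal D$ gives
$$k(\zeta)=-\beta(\tau_\zeta\phi)-\nu(v\,\tau_\zeta\phi),\qquad|k(\zeta)|\le\big(c_1+c_2\sqrt{h(\zeta)}\big)\mathbf 1_\Omega(\zeta),\tag{8}$$
where $c_1=\sup_\zeta\beta(\tau_\zeta\phi)\le[\beta]\|\phi\|$ and $c_2^2=2J(\nu)\|\phi\|_\infty$.

Off the support of $\phi$ we have $\mathcal L\phi\ge0$. So there is $0\le\phi_1\in\mathcal D$ with $|\mathcal L\phi|\le\mathcal L\phi+\phi_1$. With $h_1(\zeta)=\nu(\tau_\zeta\phi_1)$, we obtain
$$\nu(\tau_\zeta|\mathcal L\phi|)\le C(1+h(\zeta))+h_1(\zeta).\tag{9}$$

**Step 1: $\mathbb Eh(Z_r)$ is locally bounded in $r$.** Let $\sigma_N$ be the exit time of $Z$ from the ball of radius $N$. Dynkin's formula reads
$$\mathbb E\phi(z+Z_{r\wedge\sigma_N})=\phi(z)+\mathbb E\int_0^{r\wedge\sigma_N}(\mathcal L+\kappa)\phi(z+Z_s)\,ds .$$
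Integrate against $\nu(dz)$. Fubini's theorem applies because the right side of (9) is locally bounded. By (8),
$$\mathbb E[h(Z_r);r<\sigma_N]\le h(0)+C\int_0^r\big(1+\mathbb E[h(Z_s);s<\sigma_N]\big)\,ds,$$
with $C$ independent of $N$. Gronwall's lemma and $N\to\infty$ give $\mathbb Eh(Z_r)\le(1+h(0))e^{Cr}$. The same argument applies to $h_1$.

**Step 2: $y(r):=\nu(P_r\phi)$ is bounded.** By Step 1 and (9), we may integrate $P_r\phi-\phi=\int_0^rP_s\mathcal L\phi\,ds$ against $\nu$:
$$y(r)=y(0)+\int_0^re^{-\kappa s}\,\mathbb Ek(Z_s)\,ds.\tag{10}$$
Put $\omega(s)=e^{-\kappa s}\mathbb P(S_s<T)$. Since $\omega(s)\le e^{qT-s(\kappa+\Phi(q))}$ for every $q\ge0$, the constant $c_0=\int_0^\infty(\omega+\sqrt\omega)\,ds$ is finite.

By (8) and the Cauchy–Schwarz inequality, the integrand in (10) is at most $c_1\omega(s)+c_2\sqrt{\omega(s)y(s)}$ in absolute value. Hence, for every $N$,
$$\max_{[0,N]}y\le\min_{[0,N]}y+c_0c_1+c_0c_2\big(\max_{[0,N]}y\big)^{1/2}.$$
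It follows that
$$\sup y\le2\inf y+2c_0c_1+c_0^2c_2^2<\infty.\tag{11}$$

**Step 3: $\inf y=0$.** Choose $\eta>0$ with $\operatorname{supp}\phi\subset\{t\le T-2\eta\}$, and $r_0>0$ with $\mathbb P(|Z_{r_0}|\le\eta)>0$. Choose $0\le\psi\in\mathcal D$ with $\psi\ge\|\phi\|_\infty$ within distance $\eta$ of $\operatorname{supp}\phi$. Then
$$\mathbb E[S_{r_0}\tau_{Z_{r_0}}\psi]\ge c\,\phi,\qquad c=\mathbb E[S_{r_0};|Z_{r_0}|\le\eta]>0 .$$
Let $r=(j+1)r_0$. The variable $Z_r$ is a sum of $j+1$ independent, identically distributed increments, and $\tau_{Z_r}\psi=0$ when $S_r\ge T$. Therefore
$$T\,\mathbb E[\tau_{Z_r}\psi]\ge\mathbb E[S_r\tau_{Z_r}\psi]=(j+1)\,\mathbb E[S_{r_0}\tau_{Z_r}\psi]\ge(j+1)\,c\,\mathbb E[\tau_{Z_{jr_0}}\phi].$$
Integrating against $\nu$ gives $(j+1)c\,y(jr_0)\le Te^{\kappa r_0}\nu(P_r\psi)$. The right side is bounded, by Step 2 applied to $\psi$. So $y(jr_0)\to0$.

**Step 4: conclusion.** Now (11) gives
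$$\nu(\phi)\le2c_0\sup_\zeta\beta(\tau_\zeta\phi)+2c_0^2J(\nu)\|\phi\|_\infty .$$
Take $0\le\phi\le1$, equal to one on larger and larger compact subsets of $Q_x$, and supported within distance one of $Q_x$. This gives the first bound in (2). Taking $\phi\uparrow\mathbf 1_\Omega$ gives the second.

In particular, $[|v|\nu]^2\le[\nu]\,\nu(v^2)<\infty$. Put $r=jr_0$ in (10), use the identity in (8), and let $j\to\infty$. This yields $\nu(\phi)=\beta(A\phi)+\nu(vA\phi)$. By linearity and density, (1) holds on $W$. ∎

## 4. Proof of Theorem 2(b)

### 4.1. The control problem

For $f\in W$ define
$$\Lambda(f)=\sup_{u\in W}\nu^u\big(f-\tfrac12u^2\big)\in(-\infty,\infty].$$
This functional is increasing in $f$.

For $M>0$ let $H_M(s)=\max_{|u|\le M}(us-\frac12u^2)$. The function $H_M$ is $M$-Lipschitz, and
$$\tfrac12(|s|\wedge M)^2\le H_M(s)\le\tfrac12s^2 .$$
By contraction in a $q$-norm, there is a unique $V_Mf\in W$ with
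$$V_Mf=A\big(f+H_M(V_Mf)\big).\tag{12}$$
Uniqueness implies $\tau_\zeta V_Mf=V_M\tau_\zeta f$.

Let $u\in W$ with $|u|\le M$. Then (12) can be rewritten as
$$V_Mf=R_u\big(f+H_M(V_Mf)-uV_Mf\big)\ge R_u\big(f-\tfrac12u^2\big).$$
Equality holds when $u$ is the truncation of $V_Mf$ at $\pm M$. Consequently $V_Mf$ is increasing in $M$ and in $f$, and
$$V_Mf\ge Af,\qquad\beta(V_Mf)\le\Lambda(f),\qquad Vf:=\lim_{M\to\infty}V_Mf=\sup_{u\in W}R_u\big(f-\tfrac12u^2\big).\tag{13}$$
The function $Vf$ may take the value $+\infty$. The next lemma is the main step.

**Lemma 8.** *Let $f\in C_c(\Omega)$ with $\Lambda(f)<\infty$. There are $g_j\in C_c(\Omega)$ such that $g_j\le f$, $g_j\to f$ in $W$, and $\sup_FVg_j<\infty$ for each $j$.*

*Proof.* **Step 1: finiteness almost everywhere.** By (12) and (13),
$$\rho\big(H_M(V_Mf)\big)=\beta(V_Mf)-\rho(f)\le\Lambda(f)-\rho(f).$$
Fatou's lemma gives $\rho((Vf)^2)<\infty$. So $Vf$ is finite on a dense subset of $F$.

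**Step 2: local boundedness.** For small $\eta>0$ put
$$g(z)=\min\{f(z'):z'\in\mathbb H,\ |z'-z|\le\eta\}.$$
Then $g\in C_c(\Omega)$, $g\le f$, and $g\to f$ in $W$ as $\eta\downarrow0$. If $z,z'\in\mathbb H$ and $|z-z'|\le\eta$, then $\tau_zg\le\tau_{z'}f$. Hence
$$Vg(z)=V(\tau_zg)(0)\le V(\tau_{z'}f)(0)=Vf(z').$$
By Step 1, a compact subset of $F$ is covered by finitely many balls of radius $\eta$ centred at points where $Vf<\infty$. So $Vg$ is bounded on compact subsets of $F$.

**Step 3: global boundedness.** We show that $V(g-\alpha|g|)$ is bounded above on $F$ for every $\alpha>0$. Letting $\alpha,\eta\downarrow0$ then proves the lemma.

Write $V_M=V_Mg$ and $L=\|Ag\|_\infty$, so that $V_M\ge-L$. Take $\theta>0$ with $\theta L\le\frac12$ and $\theta|\kappa|\le\frac14$. On $[-L,\infty)$ the function
$$\Theta(s)=\frac s{1+\theta s}$$
is concave and satisfies
$$|\Theta|\le1/\theta,\qquad0<\Theta'\le4,\qquad s^2\Theta'(s)=\Theta(s)^2,\qquad\Theta(s)-s\Theta'(s)=\theta\,\Theta(s)^2.\tag{14}$$
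Put $\psi_M=\Theta(V_M)\in W$. Concavity and the last identity in (14) give
$$\psi_M(z+Z_r)\le\theta\psi_M(z)^2+\Theta'(V_M(z))\,V_M(z+Z_r),$$
with equality at $r=0$. Multiply by $e^{-\kappa r}$, take expectations, and subtract from the equality at $r=0$:
$$(1-P_r)\psi_M\ge(1-e^{-\kappa r})\,\theta\psi_M^2+\Theta'(V_M)\,(1-P_r)V_M .$$
Fix $u\in W$. Apply the positive operator $r^{-1}R_u$ and let $r\downarrow0$. By (4) and (5), the left side tends to $\psi_M+R_u(u\psi_M)$. Using (4) and (12) on the right side, we get
$$\frac1\theta\ge\psi_M\ge R_u\Big[\Theta'(V_M)\big(g+H_M(V_M)\big)+\kappa\theta\psi_M^2-u\psi_M\Big].\tag{15}$$

By (14), $0\le\Theta'(V_M)H_M(V_M)\le\frac12\psi_M^2$. So the bracket in (15) is bounded uniformly in $M$. Put $\gamma=1+2\kappa\theta>0$. On $F$ the function $Vg$ is finite, and we put $\psi=\Theta(Vg)$ there. On $F$ the bracket converges to
$$\Theta'(Vg)\,g+\frac\gamma2\psi^2-u\psi\ \ge\ \Theta'(Vg)\,g-\frac{u^2}{2\gamma}.$$
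By Step 2, $\gamma\Theta'(Vg)\to1$ uniformly on $F\cap\operatorname{supp}g$ as $\theta\downarrow0$. Fix $\theta$, independently of $u$, so that $\gamma\Theta'(Vg)g\ge g-\alpha|g|$ on $F$.

For $z\in F$, the finite measure $R_u(z,\cdot)$ is carried by $F$. Bounded convergence in (15) therefore gives
$$R_u\big(g-\alpha|g|-\tfrac12u^2\big)\le\gamma/\theta\quad\text{on }F.$$
Take the supremum over $u$ and use (13). ∎

**Lemma 9.** *If $I(\nu)<\infty$, then $\nu(f)\le J(\nu)+\Lambda(f)$ for every $f\in C_c(\Omega)$.*

*Proof.* We may assume $\Lambda(f)<\infty$. Let $g$ be one of the functions from Lemma 8. Choose $M>\max(\sup_FVg,\|Ag\|_\infty)$ and put $\phi=V_Mg$. Then $|\phi|\le M$ on $F$, so $H_M(\phi)=\frac12\phi^2$ holds $\nu$-almost everywhere.

By Theorem 2(a), we may apply (1) to $h=g+H_M(\phi)$, for which $Ah=\phi$. This gives
$$\nu(g)=\beta(\phi)+\nu\big(v\phi-\tfrac12\phi^2\big)\le\Lambda(g)+\tfrac12\nu(v^2)\le\Lambda(f)+J(\nu).$$
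Now let $g\to f$ in $W$. ∎

### 4.2. Separation and smoothing

Let $\mathcal C$ be the set of pairs $(\nu^u,c)$ such that $u$ is bounded and Borel, $\nu^u(|u|)<\infty$, and $\frac12\nu^u(u^2)\le c<\infty$. Every $u\in W$ is admissible here.

The set $\mathcal C$ is convex. Indeed, given a convex combination $\mu=\sum_i\alpha_i\nu^{u_i}$, define a bounded function $u$ by $u\mu=\sum_i\alpha_iu_i\nu^{u_i}$. Then $(\mu,u)$ is a controlled pair, so $\mu=\nu^u$. Jensen's inequality gives $\mu(|u|^p)\le\sum_i\alpha_i\nu^{u_i}(|u_i|^p)$ for $p=1,2$.

Let $I(\nu)<\infty$, and suppose $(\nu,J(\nu))$ is not in the closure of $\mathcal C$ in $\mathsf E\times\mathbb R$. Apply the Hahn–Banach theorem in the product of $\mathbb R$ with the signed Radon measures under the vague topology. It gives $f\in C_c(\Omega)$ and $\lambda\in\mathbb R$ with
$$\nu(f)-\lambda J(\nu)>\sup_{(\mu,c)\in\mathcal C}\{\mu(f)-\lambda c\}.$$
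Since $c$ can be arbitrarily large, $\lambda\ge0$. Since $c\ge0$, the inequality survives a small increase of $\lambda$. After rescaling we may therefore take $\lambda=1$. Then $\nu(f)-J(\nu)>\Lambda(f)$, which contradicts Lemma 9. So $(\nu,J(\nu))\in\overline{\mathcal C}$.

Next we smooth an admissible $u$ with $|u|\le M$. We have $A\mathbf 1_{\{t=0\}}=0$, so $\nu^u$ does not charge $\{t=0\}$. Hence there are $u_k\in C_c^\infty((0,T)\times\mathbb R^d)$ with $|u_k|\le M$ and $\nu^u(|u-u_k|)\to0$. By (6),
$$\|\nu^{u_k}-\nu^u\|_{\rm TV}\le\|R_M\mathbf 1_\Omega\|_\infty\,\nu^u(|u-u_k|)\to0 .$$
Therefore
$$|\nu^{u_k}(u_k^2)-\nu^u(u^2)|\le M^2\|\nu^{u_k}-\nu^u\|_{\rm TV}+2M\nu^u(|u-u_k|)\to0 .$$

Since $\mathsf E$ is metrizable, we obtain $v_j\in C_c^\infty((0,T)\times\mathbb R^d)$ with $\nu^{v_j}\to\nu$ vaguely and $\limsup J(\nu^{v_j})\le J(\nu)$. By (2), $\sup_j[\nu^{v_j}]<\infty$, so $\nu^{v_j}(h)\to\nu(h)$ for all $h\in W$. The definition of $J$ then gives $\liminf J(\nu^{v_j})\ge J(\nu)$.

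Conversely, each $\nu^v$ is carried by the closed set $F$, and so is every vague limit of such measures. ∎

## 5. An exact change of measure

Fix $M$. For $u\in W$ with $|u|\le M$ and for small $\varepsilon$, define
$$\Gamma_\varepsilon u=\delta^{-2}\log(1+\delta u)-\delta^{-1}K_\varepsilon u\in W,\qquad B_\varepsilon(u)=\delta^{-2}\pi\big(e^{\delta K_\varepsilon u}-1\big).$$
Let $\mathbb Q^u$ be the law of $(G_k)_{k\ge0}$ obtained by making two changes. The intensity of $G_0$ is multiplied by $e^{\delta K_\varepsilon u}$. The intensity of children at $z\in\Omega$ is multiplied by $1+\delta u(z)$. Thus $\mathbb Q^0=\mathbb P$.

**Lemma 10.** *There is $C=C(M)$ such that, for all small $\varepsilon$, all such $u$ and all $h\in W$,*
$$\mathbb E^u\mathcal N_\varepsilon(|h|)\le C\|h\|,\qquad\operatorname{Var}^u\mathcal N_\varepsilon(h)\le C\|h\|^2/n,\tag{16}$$
$$\frac{d\mathbb Q^u}{d\mathbb P}=\exp\Big\{n\big(\mathcal N_\varepsilon(\Gamma_\varepsilon u)-B_\varepsilon(u)\big)\Big\}.\tag{17}$$
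*Moreover, $\mathbb E\mathcal N_\varepsilon(h)=\beta_\varepsilon(A_\varepsilon h)$. If $u_\varepsilon\to u$ in $W$, then $\mathbb E^{u_\varepsilon}\mathcal N_\varepsilon(h)\to\nu^u(h)$.*

*Proof.* **Mean.** Put
$$\tilde Kh=K_\varepsilon((1+\delta u)h),\qquad\tilde A=\delta\sum_{j\ge0}\tilde K^j,\qquad\tilde\beta(h)=\delta^{-1}\pi\big(e^{\delta K_\varepsilon u}\tilde Kh\big).$$
Then $\mathbb E^uG_k(h)=n\delta^{-1}\tilde\beta(\tilde K^{k-1}h)$, so $\mathbb E^u\mathcal N_\varepsilon(h)=\tilde\beta(\tilde Ah)$. As measures, $(1-C\delta)\beta_\varepsilon\le\tilde\beta\le(1+C\delta)\beta_\varepsilon$.

Fix a large $q$ with $\kappa+\Phi(q)>2M+1$. The $q$-norm of $\tilde K$ is at most
$$a(1+\delta M)\hat p_\varepsilon(q,0)=1-\delta\big(\kappa+\Phi(q)-M+o(1)\big).$$
So $\tilde A$ is uniformly bounded on $W$. This gives the first bound in (16).

Now let $u_\varepsilon\to u$, and let $g_\varepsilon=\tilde Ah$ be computed with $u_\varepsilon$. Since $A_\varepsilon K_\varepsilon=A_\varepsilon-\delta$,
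$$g_\varepsilon=A_\varepsilon h+(A_\varepsilon-\delta)(u_\varepsilon g_\varepsilon).$$
Subtract the equation $R_uh=Ah+A(uR_uh)$ and use Lemma 5:
$$g_\varepsilon-R_uh=(A_\varepsilon-\delta)\big(u_\varepsilon(g_\varepsilon-R_uh)\big)+o(1)\quad\text{in }W.$$
The operator $(A_\varepsilon-\delta)u_\varepsilon$ eventually has $q$-norm at most $\frac12$. Hence $g_\varepsilon\to R_uh$, and the means converge to $\beta(R_uh)=\nu^u(h)$.

**Variance.** With $g=\tilde Ah$ we have $\delta h=g-\tilde Kg$ on $\Omega$. Hence
$$\frac n\delta\,\mathcal N_\varepsilon(h)=G_0(\tilde Kg)+\sum_{k\ge1}\big(G_k(g)-G_{k-1}(\tilde Kg)\big).$$
The summands are martingale differences with second moments $\mathbb E^uG_k(g^2)$. The first term has variance $\mathbb E^uG_0((\tilde Kg)^2)$. This is at most $2\mathbb E^uG_1(g^2)$, because the kernel $\tilde K$ has mass at most $2$. So $\operatorname{Var}^u\mathcal N_\varepsilon(h)\le3n^{-1}\mathbb E^u\mathcal N_\varepsilon(g^2)$, which completes (16).

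**Density.** Let $G$ be a Poisson measure with intensity $\mu$, and let $\varphi\in L^1(\mu)$ be bounded. The Poisson law with intensity $e^\varphi\mu$ has density $\exp\{G(\varphi)-\mu(e^\varphi-1)\}$. Apply this one generation at a time. On $\sigma(G_0,\dots,G_k)$, the density of $\mathbb Q^u$ is
$$Y_k=\exp\Big\{-nB_\varepsilon(u)+\delta^2\sum_{j=1}^kG_j(\Gamma_\varepsilon u)+\delta\,G_k(K_\varepsilon u)\Big\}.$$
By (16), $\sum_{j\ge1}G_j(|h|)<\infty$ a.s. under both laws, for each $h\in W$. So $Y_k$ converges a.s. under both laws to the right side of (17), which is finite and positive. The Lebesgue decomposition [12, Theorem 4.3.5] states that $\mathbb Q^u=Y\,\mathbb P+\mathbf 1_{\{Y=\infty\}}\mathbb Q^u$ with $Y=\limsup Y_k$. This proves (17). ∎

Let $\gamma_\delta(s)=\delta^{-2}(\delta s-\log(1+\delta s))$. For $\delta|s|\le\frac12$,
$$0\le\gamma_\delta(s)\le s^2,\qquad|\gamma_\delta'(s)|\le2|s|,\qquad|\gamma_\delta(s)-\tfrac12s^2|\le\delta|s|^3.\tag{18}$$
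From $(1-K_\varepsilon)A_\varepsilon=\delta$, and from $|e^s-1-s|\le s^2$ for $|s|\le1$, we get
$$\Gamma_\varepsilon(A_\varepsilon g)=g-\gamma_\delta(A_\varepsilon g),\qquad|B_\varepsilon(u)-\beta_\varepsilon(u)|\le a\delta\|u\|_\infty\,\beta_\varepsilon(|u|).\tag{19}$$

**Small test functions.** Let $C_0\ge1$ bound the norms of $A_\varepsilon$ on $W$ for small $\varepsilon$. Put $c=1/(8C_0^2)$, and let $\|f\|\le c$. By (18), the map $u\mapsto A_\varepsilon(f+\gamma_\delta(u))$ is a contraction of the ball $\{\|u\|\le2C_0\|f\|\}$. By (19), its fixed point $u$ satisfies $\Gamma_\varepsilon u=f$. Thus (17) gives
$$\log\mathbb Ee^{n\mathcal N_\varepsilon(f)}=nB_\varepsilon(u)\le Cn.\tag{20}$$
Take $f=c|g|/\|g\|$ and apply Markov's inequality. For all small $\varepsilon$, uniformly in $g\in W$ and $R>0$,
$$\mathbb P\big(\mathcal N_\varepsilon(|g|)>R\|g\|\big)\le e^{-n(cR-C)}.\tag{21}$$

*Proof of Proposition 4.* Fix $f\in W$ and let $\theta=\theta_\varepsilon\to0$. By (18), the fixed point for $\theta f$ is
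$$u=\theta A_\varepsilon f+\tfrac12\theta^2A_\varepsilon\big((A_\varepsilon f)^2\big)+O(|\theta|^3)\quad\text{in }W.$$
By (19), (20) and Lemma 5,
$$\log\mathbb Ee^{n\theta(\mathcal N_\varepsilon(f)-\mathbb E\mathcal N_\varepsilon(f))}=\tfrac12n\theta^2\big(\rho((Af)^2)+o(1)\big).$$
Let $f$ range over the linear combinations of the $f_i$. The choice $\theta=n^{-1/2}$ gives convergence of moment generating functions. The choice $\theta=r_\varepsilon n^{-1/2}$ gives a finite, differentiable limiting cumulant, so the Gärtner–Ellis theorem [13, Theorem 2.3.6] applies. ∎

## 6. Proof of Theorem 1

**Choice of weight.** Choose nonzero $\chi_j\in\mathcal D$ with $0\le\chi_j\le1$, such that each compact subset of $\Omega$ lies in $\{\chi_j=1\}$ for all large $j$. Put
$$w_j=\chi_j+\int_{|\zeta|>1}\tau_\zeta\chi_j\,\Pi(d\zeta),\qquad w'=w+\sum_{j\ge1}2^{-j}\frac{w_j}{\|w_j\|}\in W.$$
The inclusions $\mathsf E_{w'}\to\mathsf E_w\to\mathsf E$ are continuous. The space $\mathsf E_{w'}$ contains $\{J<\infty\}$ by (2), and contains $\mathcal N_\varepsilon$ a.s. by (16). So it suffices to prove the theorem on $\mathsf E_{w'}$, and we rename $w'$ as $w$.

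By (3), each $|\mathcal L\phi|+\phi^2$ is now bounded by a multiple of $w$. Hence the functionals
$$\mathcal F_\phi(\nu)=-\nu\big(\mathcal L\phi+\tfrac12\phi^2\big)-\beta(\phi)$$
are continuous on $\mathsf E_w$. It follows that $J=\sup_\phi\mathcal F_\phi$ and $I$ are lower semicontinuous.

**Exponential tightness and goodness.** Put $g_0=w$ and $g_j=(1-\chi_j)w$. By dominated convergence $\|g_j\|\to0$. Passing to a subsequence, assume $\|g_j\|\le2^{-j}$ for $j\ge1$. By Prokhorov's theorem,
$$\mathsf K_R=\{\nu:\nu(g_j)\le R(j+1)\|g_j\|\text{ for all }j\ge0\}$$
is compact in $\mathsf E_w$. By (21),
$$\mathbb P(\mathcal N_\varepsilon\notin\mathsf K_R)\le\sum_{j\ge0}e^{-n(cR(j+1)-C)},$$
which proves exponential tightness. Since $\mathsf K_R$ contains $\{[\nu]\le R\}$, the bound (2) shows that $I$ and $J$ are good.

**The tilts.** For $\phi\in\mathcal D$ put $u_\varepsilon=A_\varepsilon(-\mathcal L\phi)$. By Lemma 5, (18) and (19),
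$$u_\varepsilon\to\phi,\qquad\Gamma_\varepsilon u_\varepsilon\to-\mathcal L\phi-\tfrac12\phi^2\quad\text{in }W,\qquad B_\varepsilon(u_\varepsilon)\to\beta(\phi).$$
So (17) becomes
$$\ell_\varepsilon:=\frac1n\log\frac{d\mathbb Q^{u_\varepsilon}}{d\mathbb P}=\mathcal F_\phi(\mathcal N_\varepsilon)+\mathcal N_\varepsilon(e_\varepsilon)+o(1),\tag{22}$$
where $e_\varepsilon\to0$ in $W$ and the $o(1)$ term is deterministic.

**Upper bound.** Markov's inequality gives $\mathbb P(\ell_\varepsilon>\alpha)\le e^{-n\alpha}$. By (21), $n^{-1}\log\mathbb P(\mathcal N_\varepsilon(|e_\varepsilon|)>\eta)\to-\infty$ for each $\eta>0$. Hence
$$\limsup\tfrac1n\log\mathbb P\big(\mathcal F_\phi(\mathcal N_\varepsilon)>\alpha\big)\le-\alpha .$$
Every $\nu$ with $J(\nu)>\alpha$ lies in one of the open sets $\{\mathcal F_\phi>\alpha\}$. A finite cover gives the upper bound with $J$ on compact sets. Exponential tightness extends it to closed sets.

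Suppose (H3) holds and $\nu(\Omega\setminus F)>0$. Choose $0\le\chi\in C_c(\Omega\setminus F)$ with $\nu(\chi)>1$. The neighbourhood $\{\mu:\mu(\chi)>1\}$ of $\nu$ has probability at most $\mathbb E\mathcal N_\varepsilon(\chi)$, which is superexponentially small. Adding these neighbourhoods to the cover gives the upper bound with $I$.

**Lower bound.** Let $\phi\in\mathcal D$, and let $O$ be an open set containing $\nu^\phi$. By Lemma 10, $\mathcal N_\varepsilon(h)\to\nu^\phi(h)$ in $\mathbb Q^{u_\varepsilon}$-probability for every $h\in W$. Basic neighbourhoods in $\mathsf E_w$ involve finitely many such $h$, so $\mathbb Q^{u_\varepsilon}(\mathcal N_\varepsilon\in O)\to1$.

By (22), (16) and (7), in $\mathbb Q^{u_\varepsilon}$-probability,
$$\ell_\varepsilon\to\mathcal F_\phi(\nu^\phi)=\tfrac12\nu^\phi(\phi^2)=J(\nu^\phi).$$
For $\eta>0$,
$$\mathbb P(\mathcal N_\varepsilon\in O)\ge e^{-n(J(\nu^\phi)+\eta)}\,\mathbb Q^{u_\varepsilon}\big(\mathcal N_\varepsilon\in O,\ \ell_\varepsilon\le J(\nu^\phi)+\eta\big),$$
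and the last probability tends to one. So $\liminf n^{-1}\log\mathbb P(\mathcal N_\varepsilon\in O)\ge-J(\nu^\phi)$.

If $\nu\in O$ and $I(\nu)<\infty$, apply this with $\phi=v_j$ from Theorem 2(b), and let $j\to\infty$. This gives the lower bound $-I(\nu)$. ∎

## 7. Examples

### Proof of Corollary 3

Case (c) follows from Lemma 6(b) and Theorem 1.

For (a) and (b), let $(D_\varepsilon,\Xi_\varepsilon)$ have law $p_\varepsilon$. Put $Y=1-e^{-qD_\varepsilon}$ and $Y'=1-e^{i\xi\cdot\Xi_\varepsilon}$. The classical limit theorems give $\delta^{-1}\mathbb EY\to\Phi(q)$ and $\delta^{-1}\mathbb EY'\to\psi(\xi)$. Here $\Phi$ is a positive multiple of $q$ or of $q^\eta$, and $\psi$ is a nondegenerate Gaussian or isotropic stable exponent. We have
$$1-\hat p_\varepsilon(q,\xi)=\mathbb EY+\mathbb EY'-\mathbb EYY'.$$
We claim that $\mathbb EYY'=o(\delta)$.

- If $D$ and $\Xi$ are independent, then $\mathbb EYY'=O(\delta^2)$.
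- If $\Phi$ is linear, then $\delta^{-1}\mathbb EY^2\to2\Phi(q)-\Phi(2q)=0$, while $\mathbb E|Y'|^2=2\operatorname{Re}\mathbb EY'=O(\delta)$. Use the Cauchy–Schwarz inequality.
- If $\psi$ is quadratic, then $\delta^{-1}\mathbb E|Y'|^4\to8\psi(\xi)-2\psi(2\xi)=0$, while $\mathbb EY^{4/3}\le\mathbb EY=O(\delta)$. Use Hölder's inequality.

So (H1) holds with $\Psi=\Phi+\psi$, and $S$ and $X$ are independent. Lemma 6(b) gives $F=\Omega$, and Theorem 1 applies.

In regime (FM), $\delta=\varepsilon^2$ and $p_\varepsilon$ is the law of $(\varepsilon^2D,\varepsilon\Xi)$. Then
$$\mathcal L=m\partial_t+\tfrac12\Sigma:\nabla_x^2-\kappa,\qquad\beta(\phi)=m\int\phi(0,x)\,\lambda_0(dx).$$
In regime (HT), $\delta=\varepsilon^{2\eta}$ and $p_\varepsilon$ is the law of $(\varepsilon^2D,\varepsilon^\eta\Xi)$. The term $m\partial_t\phi$ is replaced by
$$c_H\eta\int_0^\infty\big(\phi(t+s,x)-\phi(t,x)\big)s^{-1-\eta}\,ds,$$
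and $\beta=c_Ht^{-\eta}dt\,\lambda_0(dx)$.

In both regimes $\mathcal L\phi\in C_c(\Omega)$, so $J$ is exactly the local action of [2] on all of $\mathsf E$. By Lemma 7, the controlled densities $q^v$ of [2] satisfy $q^v\,dt\,dx=\nu^v$. The approximation property is therefore Theorem 2(b) with $F=\Omega$. ∎

### Condition (H3) cannot be dropped

Take $d=T=a=1$, and let $\lambda_0$ be the unit mass at $0$. For fixed $\eta\in(0,1]$, let $p_\varepsilon$ give mass $1-\eta\delta$ to $(\delta,0)$ and mass $\eta\delta$ to $(\delta,1)$. Then $S_r=r$, and $X$ is a Poisson process of rate $\eta$.

Let $\mu$ have density $2te^{-\eta t}$ on the line $\{x=1\}$, and put $\nu(h)=\rho(h)+\mu(Ah)$. This measure is carried by $F=[0,1)\times\{0,1,2,\dots\}$. Its density on $\{x=1\}$ is at least $t^2e^{-\eta t}$. With $v=d\mu/d\nu$, Theorem 2(a) gives $I(\nu)\le2$.

Fix $0\le\chi\in C_c(\Omega)$, supported in $\{x>\frac12\}$, with $\int_0^1\chi(t,1)t^2e^{-t}dt>1$. By Theorem 1, for every $\eta\in(0,1]$,
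$$\liminf\tfrac1n\log\mathbb P\big(\mathcal N_\varepsilon(\chi)>1\big)\ge-2 .$$
By a diagonal argument, this remains true when $\eta=\eta_\varepsilon\to0$ slowly enough. For that family $X=0$ and $F=[0,1)\times\{0\}$, so $I=\infty$ on the closed set $\{\nu:\nu(\chi)\ge1\}$. The upper bound with $I$ therefore fails.

The family with $\eta=0$ has the same $(\Psi,\kappa,\lambda_0)$, satisfies (H3), and obeys the LDP with rate $I$. So when $F\ne\Omega$, the scaling limit alone need not determine the large deviations.
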